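\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finite-State Contract Theory with a Field of Risk-Averse Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite-state model of Carmona and Wang, in which a principal contracts with a mean field of agents, when the agents are risk-averse. We show that the least cost of inducing a given behavior of the population is its first-best cost plus an explicit risk premium. The error estimate is uniform in the horizon, and needs no monotonicity, convexity or smallness of the interactions. It follows that moral hazard costs at most $O(\log T)$ over a horizon $T$. When the first best has a nondegenerate turnpike, it costs exactly $\Lambda\log T+O(1)$ with $\Lambda$ in closed form, and we construct a contract which is optimal up to a bounded amount. We compute $\Lambda$ in a model of epidemic containment.
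\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A health authority can record who falls ill, but not who takes precautions. An insurer sees accidents, but not care. In such situations a \emph{principal} can only influence a population of \emph{agents} by making their incomes depend on random events. This is harmless when the agents are indifferent to risk. Otherwise they must be compensated for bearing it. How large is this compensation? Which contract minimizes it? Should a lucky agent be rewarded with more money or with less work?

\vspace{2mm}
For a single agent in continuous time, such questions go back to Holmstr\"om and Milgrom \cite{HM}, whose agent has an exponential utility and no wealth effects. Sannikov \cite{San} used the agent's continuation value as a state variable, and turned the general problem into one of stochastic control. See \cite{CPT} for the general theory, and \cite{CWZ,HT} for solvable cases.

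\vspace{2mm}
This reduction was extended to a mean field of agents by Elie, Mastrolia and Possama\"i \cite{EMP} for diffusions, and by Carmona and Wang \cite{CW} for finite state spaces. Existence and the limit from finitely many agents are studied in \cite{Dj}. The principal now controls the joint law of the agents' states and continuation values, which is infinite dimensional even if there are only two states. Carmona and Wang regarded the general problem as out of reach. They solved a linear-quadratic model in which the agents are risk-neutral in the terminal payment, so that the continuation value drops out and moral hazard costs nothing. The later explicit solutions that we know of, such as \cite{EHMP,MZ}, exclude wealth effects. Other cases have been treated numerically \cite{ACDL}.

\vspace{2mm}
A separate literature shows that a long relationship makes moral hazard cheap \cite{Rad,FHM}. Rates of approach to the first best are studied in \cite{DR,SW}, and in \cite{San} for a patient agent in a Brownian model. The principle that the loss is a variance of incentives multiplied by the curvature of the first-best frontier comes from this line of work. These rate results concern the repetition of a fixed stage problem. In our model each agent controls a Markov chain, and the population follows a nonlinear equation which may be unstable. The first best is itself a nonconvex dynamic problem.

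\vspace{2mm}
In this paper we solve the model of \cite{CW} for risk-averse agents with wealth effects, up to an explicit error. The transition rates are affine and the costs are strongly convex in the control. Their dependence on the population is only Lipschitz. Following Grossman and Hart \cite{GH}, we first compute the least cost of inducing a prescribed average behavior. Theorem \ref{thm:cost} shows that it exceeds the first-best cost by
\[
\frac12\int_0^T\frac{\text{variance of the incentives needed at time }t}{\text{risk tolerance remaining after time }t}\,dt ,
\]
where both quantities are obtained from linear Ordinary Differential Equations (ODEs). The integral is typically of order $\log T$. The error is bounded uniformly in $T$, unless the prescribed control spends a long time close to a constraint without saturating it.

\vspace{2mm}
We then optimize over the behavior. Moral hazard always costs at most $O(\log T)$. If the agents interact only through their costs, and extreme efforts are expensive enough, the contracting problem reduces with a bounded error to a finite dimensional deterministic control problem (Theorem \ref{thm:reduction}). If the first best has a nondegenerate turnpike, moral hazard costs $\Lambda\log T+O(1)$ for an explicit $\Lambda$ (Theorems \ref{thm:log} and \ref{thm:bounded}). In contrast with \cite{CW}, Markovian strategies are not optimal, and they miss the constant $\Lambda$. The principal must repay luck partly in effort.

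\vspace{2mm}
Our lower bound prices the agent's utility with a martingale multiplier. This is suggested by the inverse Euler equation of Rogerson \cite{Rog}, and the multiplier is driven by the likelihood ratios of Holmstr\"om \cite{Hol}. Our contract lets individual efforts fluctuate while reproducing the prescribed flow of distributions \emph{exactly}, so that no stability of the population dynamics is needed. We do not find an exactly optimal contract for a fixed horizon. As in \cite{EMP,CW}, the principal selects the equilibrium when there are several.

\vspace{2mm}
Section \ref{sec:model} describes the model. Section \ref{sec:cost} computes the cost of a prescribed behavior, and Section \ref{sec:solve} treats the principal's problem. Section \ref{sec:epi} applies the results to an endemic disease. The appendix deals with utilities which are bounded from above.

\section{\textbf{Model Setup}}\label{sec:model}

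\subsection{Notations}
We write $M^*$ for the transpose of $M$, and $\osc(w)=\max_iw_i-\min_iw_i$. The letter $C$ denotes a positive constant which may change from line to line. It may depend on the bounds in the assumptions, and on the objects $A_i$, $p^\circ$, $g$, $G$, $\delta$ introduced below. It never depends on $T$, on the parameter $\rho$, or on the controls and contracts under consideration. The same holds for $O(\cdot)$. We omit the arguments $t$ and $p(t)$ when they are clear.

\subsection{Agent's State Process}
The state space is $E=\{1,\dots,m\}$, and $\mathcal S$ is the simplex of probability vectors on $E$. The initial distribution $p^\circ$ has positive entries. Transitions follow the edges of a strongly connected directed graph on $E$. In state $i$, the agent picks a control in a compact convex polytope $A_i\subset\R^{l_i}$ with nonempty interior. The case $l_i=0$ is that of a state without a choice. We set $A=\prod_iA_i$. All the data are measurable in $t$.

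\begin{hypothesis}\label{hyp:q}
The transition rate along an edge $(i,j)$ is
\[
q_{ij}(t,\alpha,p)=\bar q_{ij}(t,p)+\lambda_{ij}(t,p)\cdot\alpha\ \ge 1/C,\qquad \alpha\in A_i,\ p\in\mathcal S.
\]
The functions $\bar q_{ij}$ and $\lambda_{ij}$ are bounded by $C$ and $C$-Lipschitz in $p$. Moreover $\sum_j\lambda_{ij}\lambda_{ij}^*\ge \mathrm{Id}/C$.
\end{hypothesis}

The last condition says that different controls produce different rates.

Let $X$ be the canonical process on $[0,T]$, with its natural filtration. Under the reference measure $\mathbb P$, it has initial law $p^\circ$ and rate $1$ along each edge. A \emph{control} is a predictable process with $\alpha_t\in A_{X_{t-}}$. For a measurable flow $p:[0,T]\to\mathcal S$, let $\Q^{(\alpha,p)}$ be the measure under which $X$ has initial law $p^\circ$ and rates $q_{ij}(t,\alpha_t,p(t))$. We denote by $N_t$ the number of jumps up to time $t$, and by $M^j$ the compensated count of the jumps into $j$ under $\Q^{(\alpha,p)}$.

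In formulas evaluated along a path, $i$ stands for $X_{t-}$, and $\sum_j$ runs over the edges $(i,j)$.

\subsection{Contracts and Objective Functions}
A contract consists of a predictable payment stream $r$ and a terminal payment $\xi$ depending on the path of $X$. We describe it by the utilities $v_t=u(r_t)$ and $\zeta=U(\xi)$, and we require $\int_0^T|v_t|dt$ and $\zeta$ to be in $L^2(\mathbb P)$. With expectations under $\Q^{(\alpha,p)}$, the costs of the agent and of the principal are
\begin{align*}
J&=\E\Big[\int_0^T\big(c_i(t,\alpha_t,p(t))-v_t\big)dt-\zeta\Big],\\
J_0&=\E\Big[\int_0^T\big(c_0(t,p(t))+r_t\big)dt+C_0(p(T))+\xi\Big].
\end{align*}
The agent accepts the contract if $J\le\kappa$.

\begin{hypothesis}\label{hyp:c}
The functions $c_0$, $C_0$, and $c_i$, $\nabla_\alpha c_i$, $\nabla^2_\alpha c_i$ for $i\in E$, are bounded by $C$ and $C$-Lipschitz in $(\alpha,p)$. Moreover $\nabla_\alpha^2c_i\ge\mathrm{Id}/C$.
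\end{hypothesis}

\begin{hypothesis}\label{hyp:u}
We have $u^{-1}(v)=g(v)$ and $U^{-1}(\zeta)=\rho\,G(\zeta/\rho)$ with $\rho\ge1$. The functions $g,G\in C^3(\R)$ have positive first and second derivatives, grow at most exponentially, and satisfy $g'(\R)=G'(\R)$. Finally $|\kappa|\le C(\rho+T)$.
\end{hypothesis}

An example is $u=U=\log$ with $\rho=1$. The parameter $\rho$ measures the tolerance for risk in the terminal payment, and $\rho\to\infty$ is the risk-neutral limit. We set
\[
L(t):=\rho+T-t .
\]

\subsection{Equilibria and the Optimal Contracting Problem}
A pair $(\alpha,p)$ is an \emph{equilibrium} for a contract if $\alpha$ minimizes $J$ given $p$, and $p(t)$ is the law of $X_t$ under $\Q^{(\alpha,p)}$ for every $t$. The value $V$ of the principal is the infimum of $J_0$ over all contracts and all their equilibria such that $J\le\kappa$. We use the following form of the characterization of best responses in \cite{CW}.

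\begin{lemma}\label{lem:rep}
Fix a contract, a flow $p$ and a control $\alpha$. The agent's conditional expected remaining cost $Y$ satisfies
\begin{equation}\label{eq:Y}
dY_t=(v_t-c_i(\alpha_t))dt+\sum_jz^j_t\,dM^j_t,\qquad Y_T=-\zeta,
\end{equation}
for a predictable process $z$. The control $\alpha$ is optimal if and only if $\alpha_t$ minimizes $\mathcal H_t(\cdot):=c_i(\cdot)+\sum_jq_{ij}(\cdot)z_t^j$ over $A_i$, $dt\otimes d\mathbb P$-a.e.
\end{lemma}

\begin{proof}
Equation \eqref{eq:Y} is the martingale representation theorem for point processes \cite{Bre}. The densities of the measures $\Q^{(\alpha',p)}$ lie between $C^{-T-N_T}$ and $C^{T+N_T}$, and $N_T$ has all exponential moments. By the inequalities of H\"older and Doob, $\sup|Y|$ has moments of every order less than $2$ under each of these measures. Therefore $\sum|\Delta Y|\le 2N_T\sup|Y|$ is integrable, and so is $\int|z_t|dt$. It follows that
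\[
J(\alpha')-J(\alpha)=\E^{\Q^{(\alpha',p)}}\int_0^T\big(\mathcal H_t(\alpha'_t)-\mathcal H_t(\alpha_t)\big)dt .
\]
This gives sufficiency. For necessity, let $\alpha'_t$ be the minimizer of $\mathcal H_t$.
\end{proof}

\section{\textbf{The Cost of Inducing a Plan}}\label{sec:cost}

\subsection{Plans and the First Best}
A \emph{plan} is a measurable map $a:[0,T]\to A$. Its flow $p^a$ is the solution of $\dot p=pQ(t,a(t),p)$ with $p(0)=p^\circ$, where $Q(t,a,p)$ is the generator with rates $q_{ij}(t,a_i,p)$. An equilibrium $(\alpha,p)$ \emph{induces} the plan
\[
a_i(t)=\E[\alpha_t\mid X_{t-}=i].
\]
As observed in \cite{CW}, we then have $p=p^a$ because the rates are affine. Let $\cC(a)$ be the infimum of $J_0$ over the contracts and equilibria which induce $a$ and satisfy $J\le\kappa$. Thus $V=\inf_a\cC(a)$.

With $p=p^a$, we define
\begin{gather*}
I_0(a)=\int_0^Tc_0(t,p)dt+C_0(p(T)),\qquad I_1(a)=\int_0^T\sum_ip_i\,c_i(t,a_i,p)dt,\\
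\Phi(y)=\min\{Tg(v)+\rho G(\zeta/\rho):\ Tv+\zeta=y\},\qquad I(a)=I_0(a)+\Phi(I_1(a)-\kappa).
\end{gather*}
By Jensen's inequality, $I(a)$ is the least cost of the plan $a$ for a principal who can dictate the control. In particular $\cC(a)\ge I(a)$. The first-best value is $V^{FB}=\inf_aI(a)$.

Let $(\hat v,\hat\zeta)$ attain $\Phi(I_1(a)-\kappa)$, and set
\[
\theta=g'(\hat v)=G'(\hat\zeta/\rho),\qquad \tau=1/g''(\hat v),\qquad\tau_1=1/G''(\hat\zeta/\rho).
\]
The weighted average $(T\hat v+\hat\zeta)/(T+\rho)$ of $\hat v$ and $\hat\zeta/\rho$ is bounded by $C$. Hence $\theta$ stays in a fixed compact subset of $g'(\R)$. On the corresponding range, $\Phi'=\theta$ and $\Phi''=1/(T\tau+\rho\tau_1)\le C/L(0)$.

\begin{lemma}\label{lem:mix}
Let $P(s,t)$ be the transition matrices of a chain whose rates along the edges lie in $[1/C,C]$. For $w\in\R^m$ and for row vectors $\pi$ with zero sum,
\[
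\osc(P(s,t)w)\le Ce^{-(t-s)/C}\osc(w),\qquad|\pi P(s,t)|\le Ce^{-(t-s)/C}|\pi| .
\]
Moreover, the entries of $p^\circ P(0,t)$ are at least $1/C$.
\end{lemma}

\begin{proof}
By strong connectivity, all the entries of $P(s,s+1)$ are at least $1/C$. This is Doeblin's condition. For $t\le1$, the last claim follows from the positivity of $p^\circ$.
\end{proof}

\subsection{The Risk Premium}\label{sub:premium}
Fix a plan $a$ with flow $p$. The cost $w$ of an unpaid agent who follows $a$ solves the linear system
\begin{equation}\label{eq:w}
\dot w_i+h_i(a_i)=0,\quad w(T)=0,\qquad h_i(\alpha):=c_i(\alpha)+\sum_jq_{ij}(\alpha)(w_j-w_i).
\end{equation}
By Lemma \ref{lem:mix}, $\osc(w)\le C$. We introduce
\[
b_i=\nabla h_i(a_i),\qquad\Gamma_i=\nabla^2c_i(a_i),\qquad F_i=\sum_j\frac{\lambda_{ij}\lambda_{ij}^*}{q_{ij}(a_i)} .
\]
The vector $b_i$ measures the temptation to deviate from the plan. The matrix $F_i$ is the Fisher information that the jumps carry about the control. Let $\cN_i(\alpha)$ be the outer normal cone of $A_i$ at $\alpha$, and set
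\begin{align}
\sigma_i^2&=\min_{n\in\cN_i(a_i)}(b_i+n)^*F_i^{-1}(b_i+n),\label{eq:sigma}\\
k_i&=-\min_{x\in\cN_i(a_i)^\perp}\big(2b_i\cdot x+\theta\,x^*\Gamma_ix\big).\label{eq:k}
\end{align}
For an interior control, these are $\sigma_i^2=b_i^*F_i^{-1}b_i$ and $k_i=b_i^*\Gamma_i^{-1}b_i/\theta$. Denote the two minimizers by $n_i$ and $e_i$, and let $\nu_i=F_i^{-1}(b_i+n_i)$. All these quantities are bounded, and the first order conditions give
\begin{equation}\label{eq:foc}
\begin{gathered}
\nu_i\cdot n\ge0\ \text{ for }n\in\cN_i(a_i),\qquad\nu_i\cdot b_i=\nu_i^*F_i\nu_i=\sigma_i^2,\\
-b_i\cdot e_i=\theta\,e_i^*\Gamma_ie_i=k_i .
\end{gathered}
\end{equation}
The \emph{remaining risk tolerance} and the \emph{risk premium} are
\begin{equation}\label{eq:Pi}
K(t)=\rho\tau_1+\int_t^T\Big(\tau+\sum_ip_ik_i\Big)ds,\qquad\Pi(a)=\frac12\int_0^T\frac{\sum_ip_i(t)\sigma_i^2(t)}{K(t)}\,dt .
\end{equation}
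The three terms of $K$ correspond to repaying the agent through the terminal payment, through the payment stream, and through effort. Note that $L/C\le K\le CL$.

Fix $\delta>0$. We call $a_i\in A_i$ \emph{regular} if its distance to the hyperplane of each facet is either $0$ or at least $\delta$. A regular point has the following two properties.
\begin{itemize}
\item If $\alpha\in A_i$ and $|\alpha-a_i|<\delta$, then $\cN_i(\alpha)\subset\cN_i(a_i)$.
\item If $x\in\cN_i(a_i)^\perp$ and $|x|<\delta$, then $a_i+x\in A_i$ and $\cN_i(a_i+x)=\cN_i(a_i)$.
\end{itemize}
Let $B(a)$ be the set of times at which some $a_i(t)$ is not regular, and put
\[
\cE_0=\int_0^TL^{-3/2}dt\le\frac2{\sqrt\rho},\qquad\cE(a)=\cE_0+\int_{B(a)}\frac{dt}{L}\le\cE_0+\log\Big(1+\frac{|B(a)|}\rho\Big).
\]

\begin{theorem}\label{thm:cost}
Let Assumptions \ref{hyp:q}, \ref{hyp:c} and \ref{hyp:u} hold. For every $T>0$, every $\rho\ge1$ and every plan $a$,
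\[
\big|\,\cC(a)-I(a)-\Pi(a)\,\big|\le C\,\cE(a).
\]
\end{theorem}

Suppose that $B(a)$ is empty. As $T\to\infty$ the error stays bounded, while the premium is typically of order $\log T$. For fixed $T$ and large $\rho$, the error is $O(\rho^{-3/2})$ and the premium is typically of order $1/\rho$. The theorem follows from Propositions \ref{prop:lower} and \ref{prop:upper} below.

\subsection{The Agent's Account}
Consider a contract and a control $\alpha$, facing the flow of a plan $a$. Set
\[
\ta_t=\alpha_t-a_i(t),\qquad D_t=c_i(\alpha_t)-c_i(a_i)-\nabla c_i(a_i)\cdot\ta_t\ \ge|\ta_t|^2/C ,
\]
so that $h_i(\alpha_t)-h_i(a_i)=b_i\cdot\ta_t+D_t$. The utility owed to the agent beyond the first-best payments is
\[
R_t=w_{X_t}(t)-Y_t-\hat\zeta-\hat v\,(T-t).
\]
It satisfies $\E R_0=\kappa-J$. With $s^j=w_j-w_i-z^j$, equation \eqref{eq:Y} is equivalent to
\begin{equation}\label{eq:R}
dR_t=\big(b_i\cdot\ta_t+D_t-(v_t-\hat v)\big)dt+\sum_js_t^j\,dM_t^j,\qquad R_T=\zeta-\hat\zeta .
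\end{equation}
By Lemma \ref{lem:rep} and convexity, $\alpha$ is optimal if and only if
\begin{equation}\label{eq:IC}
\sum_j\lambda_{ij}s_t^j-\nabla h_i(\alpha_t)\in\cN_i(\alpha_t)\quad\text{a.e.}
\end{equation}

In the next two lemmas, $(\alpha,p)$ is arbitrary, and $\eta_t=\sum_j\int_0^ty^j\,dM^j$ for a predictable process $y$ with $|y_t^j|\le C/L(t)$.

\begin{lemma}\label{lem:mom}
We have $\E\eta_t^2\le C\int_0^tL^{-2}\le C/L(t)$ and $\E\eta_t^4\le C/L(t)^2$. For every $\varsigma\ge0$, the function $f(x)=|x|^3e^{\varsigma|x|}$ satisfies
\[
\int_0^T\E f(\eta_t)dt+\rho\,\E f(\eta_T)\le C_\varsigma\,\cE_0 .
\]
\end{lemma}

\begin{proof}
For a $C^2$ function $f$ with at most exponential growth, It\^o's formula gives
\[
\E f(\eta_t)\le f(0)+C\int_0^tL^{-2}\,\E\sup_{|x-\eta_s|\le C/L}|f''(x)|\,ds .
\]
The choices $x^2$ and $x^4$ give the first two bounds. Since $\int_0^TL^{-2}\le1$, the choice $\cosh(\varsigma x)$ and Gronwall's lemma bound every exponential moment of $\eta_t$. For $f(x)=|x|^3e^{\varsigma|x|}$, the Cauchy-Schwarz inequality then gives $\E f(\eta_t)\le C_\varsigma\int_0^tL^{-5/2}$. This implies the last claim, because $\rho\le L$.
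\end{proof}

\begin{lemma}\label{lem:var}
Let $a'$ be a plan with flow $p'$. Let $0\le f_i(t)\le C$ and $f_*\ge0$, and set $K^f(t)=f_*+\int_t^T\sum_ip_i'f_i\,ds$. Then
\begin{align*}
\E\Big[f_*\eta_T^2+\int_0^Tf_i\eta_t^2dt\Big]\le{}&\E\int_0^TK^f\sum_jq_{ij}(\alpha_t,p)(y_t^j)^2dt\\
&+C\,\E\int_0^T\eta_t^2\big(|\alpha_t-a'_i|+|p-p'|\big)dt+C\cE_0 .
\end{align*}
\end{lemma}

\begin{proof}
Let $(K_i)$ solve $\dot K_i+\sum_jq_{ij}(a_i',p')(K_j-K_i)+f_i=0$ with $K_i(T)=f_*$. Then $\sum_ip_i'K_i=K^f$, so $|K_i-K^f|\le C$ by Lemma \ref{lem:mix}. With $q_{ij}=q_{ij}(\alpha_t,p)$, the drift of $K_{X_t}\eta_t^2$ is
\[
\eta^2\Big(\dot K_i+\sum_jq_{ij}(K_j-K_i)\Big)+\sum_jq_{ij}\Big(K_j(y^j)^2+2(K_j-K_i)\eta y^j\Big).
\]
The first bracket is $-f_i+O(|\alpha_t-a_i'|+|p-p'|)$. The last sum is $K^f\sum_jq_{ij}(y^j)^2+O(L^{-2}+|\eta|/L)$. We conclude with $\E|\eta_t|\le CL^{-1/2}$.
\end{proof}

\subsection{A Lower Bound for All Contracts}
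For later use, we allow the premium to be computed from a second plan $a'$, whose associated quantities carry a prime. For $a,a'\in A$ and $p,p'\in\mathcal S$, let
\[
\mathfrak d(a,p;a',p')=|a-a'|^2+|p-p'|^2+\sum_i\dist\big(a_i,\ a_i'+\cN_i(a_i')^\perp\big).
\]
The last sum vanishes when $a'$ is interior. For two plans, let $d(a,a')$ be the integral of $\mathfrak d$ over $[0,T]$ along their flows.

\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all plans $a$ and $a'$,
\[
\cC(a)\ge I(a)+\Pi(a')-\varepsilon\,d(a,a')-C_\varepsilon\,\cE(a').
\]
\end{proposition}

\begin{proof}
Write $d=d(a,a')$ and $\Delta=|a-a'|+|p-p'|+\osc(w-w')+|\theta-\theta'|$. Subtracting the two systems \eqref{eq:w} and using Lemma \ref{lem:mix}, we get
\[
\osc(w-w')(t)\le C\int_t^Te^{-(s-t)/C}\big(|a-a'|+|p-p'|\big)ds .
\]
The bound on $\Phi''$ gives $|\theta-\theta'|\le CL(0)^{-1}\int_0^T(|a-a'|+|p-p'|)$. Hence $\int_0^T\Delta^2\le Cd$. Each of $b_i,\Gamma_i,F_i,\tau,\tau_1$ differs from its primed version by $O(\Delta)$.

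Fix a contract and an equilibrium which induces $a$, with $J\le\kappa$.

\vspace{1mm}
\noindent\emph{Step 1: the multiplier.} Let $\bar\eta>0$ be small, to be chosen in terms of $\varepsilon$. The constants written $C$ do not depend on $\bar\eta$. Define $\eta=\sum_j\int y^jdM^j$ by
\[
y_t^j=\frac{\chi_t}{K'(t)}\,\frac{\lambda_{ij}(p)\cdot\nu_i'}{q_{ij}(\alpha_t,p)},\qquad
\chi_t=\one\big\{t\notin B(a'),\ |\alpha_t-a_i'|<\delta,\ L(t)\ge L_0,\ t\le S\big\}.
\]
Here $S$ is the first time at which $|\eta|\ge\bar\eta/2$, and $L_0=L_0(\bar\eta)$ is so large that $|y^j|\le\bar\eta/2$. Thus $|\eta|\le\bar\eta$. By Markov's inequality and Lemma \ref{lem:mom},
\begin{equation}\label{eq:chi}
\Q(\chi_t=0)\le\one_{B(a')}(t)+C\big(\E|\ta_t|+\Delta\big)+C_\varepsilon/L .
\end{equation}

Integrate \eqref{eq:R}, multiply by $\theta+\eta_T$, and take expectations. Since $\E R_0\ge0$, $\E[\eta_TR_0]=0$ and $\E[b_i\cdot\ta_t]=0$, we find
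\begin{align}
J_0-I(a)\ge{}&\E\int_0^T\sum_jq_{ij}(\alpha_t)y^js^j\,dt+\E\int_0^T\big((\theta+\eta)D+\eta\,b_i\cdot\ta\big)dt\nonumber\\
&+\E\int_0^T\big(g(v)-g(\hat v)-(\theta+\eta)(v-\hat v)\big)dt\label{eq:dual}\\
&+\E\big[\rho G(\zeta/\rho)-\rho G(\hat\zeta/\rho)-(\theta+\eta_T)(\zeta-\hat\zeta)\big].\nonumber
\end{align}
The integration by parts is justified by the boundedness of $\eta$ and $y$, and by the integrability shown in Lemma \ref{lem:rep}.

\vspace{1mm}
\noindent\emph{Step 2: incentives.} When $\chi_t=1$ we have $\cN_i(\alpha_t)\subset\cN_i(a_i')$. So \eqref{eq:IC} and \eqref{eq:foc} give $\nu_i'\cdot\sum_j\lambda_{ij}s^j\ge\nu_i'\cdot\nabla h_i(\alpha_t)$. Since $\nabla h_i(\alpha_t)=b_i'+O(|\ta|+\Delta)$, we obtain the first of the bounds
\begin{equation}\label{eq:cov}
\begin{aligned}
\sum_jq_{ij}(\alpha_t)y^js^j&\ge\frac{\chi\,\sigma_i'^2}{K'}-C\frac{|\ta|+\Delta}{L},\\
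K'\sum_jq_{ij}(\alpha_t)(y^j)^2&\le\frac{\chi\,\sigma_i'^2}{K'}+C\frac{|\ta|+\Delta}{L}.
\end{aligned}
\end{equation}
The second follows from $\nu_i'^*F_i'\nu_i'=\sigma_i'^2$.

\vspace{1mm}
\noindent\emph{Step 3: payments.} Expand the convex conjugates of $g$ and $G$ at $\theta$. Whatever $v$ and $\zeta$ are, the integrands in the last two lines of \eqref{eq:dual} are at least
\[
-\tfrac12\tau\eta_t^2-C|\eta_t|^3\qquad\text{and}\qquad-\tfrac12\rho\tau_1\eta_T^2-C\rho|\eta_T|^3 .
\]
Replacing $(\tau,\tau_1)$ by $(\tau',\tau_1')$ changes the total by at most $C\int\Delta/L$, because $\E\eta_t^2\le C/L$ and $\rho\E\eta_T^2\le C\int_0^TL^{-1}$.

\vspace{1mm}
\noindent\emph{Step 4: effort.} Decompose $\ta=x+x^\perp$ orthogonally, with $x\in\cN_i(a_i')^\perp$. We claim that
\begin{equation}\label{eq:effort}
(\theta+\eta)D+\eta\,b_i\cdot\ta\ge\frac{|\ta|^2}{C\sqrt L}-\frac12k_i'\eta^2-C\eta^2\big(|\eta|+L^{-1/2}+\Delta\big)-C|\eta||x^\perp| .
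\end{equation}
Set aside $\theta D/(4\sqrt L)$, which gives the first term. What remains is $\omega D+\eta b_i\cdot\ta$ with $\omega=\theta+\eta-\theta/(4\sqrt L)\ge\theta/2$. This is nonnegative if $|\ta|\ge C|\eta|$. Otherwise, by Taylor's formula, it equals $\frac12\theta'x^*\Gamma_i'x+\eta b_i'\cdot x$ up to the last two terms of \eqref{eq:effort}. By \eqref{eq:k}, this expression is at least $-k_i'\eta^2/2$. The claim is proved.

Let $f(\alpha)$ be the sum of the distances from $\alpha$ to the hyperplanes of the facets containing $a_i'$. On $A_i$, this function is affine and comparable to $\dist(\alpha,a_i'+\cN_i(a_i')^\perp)$. Hence $|x^\perp|\le C(f(\alpha_t)+f(a_i))$ and $\E[f(\alpha_t)\mid X_{t-}=i]=f(a_i)$. It follows that $\E\int|\eta||x^\perp|dt\le C\bar\eta\,d$.

\vspace{1mm}
\noindent\emph{Step 5: conclusion.} The quadratic terms from Steps 3 and 4 add up to
\[
-\frac12\E\Big[\rho\tau_1'\eta_T^2+\int_0^T(\tau'+k_i')\eta_t^2dt\Big].
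\]
We apply Lemma \ref{lem:var}, in which $K^f=K'$. By \eqref{eq:cov}, these terms cancel one half of $\E\int\chi\sigma_i'^2/K'$, up to errors. Using \eqref{eq:chi} and Lemma \ref{lem:mom}, we arrive at
\begin{align*}
J_0-I(a)\ge{}&\Pi(a')+\E\int_0^T\Big(\frac{|\ta|^2}{C\sqrt L}-C\big(|\ta|+\Delta\big)\Big(\frac1L+\eta^2\Big)\Big)dt\\
&-C\bar\eta\,d-C_\varepsilon\cE(a').
\end{align*}
By Young's inequality, the terms containing $\ta$ are at least $-C\int\sqrt L\,(L^{-2}+\E\eta^4)\ge-C\cE_0$. The terms containing $\Delta$ are at least $-C\int\Delta/L\ge-\varepsilon d/2-C_\varepsilon\cE_0$. It remains to choose $\bar\eta$ such that $C\bar\eta\le\varepsilon/2$.
\end{proof}

\subsection{Construction of the Contract}\label{sub:contract}
Fix a plan $a$ with flow $p$. The contract is a function of time, of the state, and of a scalar \emph{score} $\eta_t$. To first order, an agent with score $\eta$ receives the utility $\hat v+\tau\eta$ and uses the control $a_i+e_i\eta$.

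Let $(\tilde e_i,\tilde k_i)$ equal $(e_i,k_i)$ outside $B(a)$, and $(0,0)$ on $B(a)$. Choose a constant $\bar\eta>0$ such that $2\bar\eta|e_i|<\delta$ for all plans. Let $\varphi$ be a nondecreasing $C^2$ function with bounded derivatives, such that $\varphi(x)=x$ for $|x|\le\bar\eta/2$ and $|\varphi(x)|\le\min(|x|,\bar\eta)$. Define
\begin{gather*}
H(t)=\rho\tau_1+\tau(T-t),\qquad\dot\psi_i+\sum_jq_{ij}(a_i)(\psi_j-\psi_i)+\tilde k_i=0,\quad\psi(T)=0,\\
\Psi_i(t,\eta)=H(t)\eta+\psi_i(t)\varphi(\eta).
\end{gather*}
We have $0\le\psi_i\le CL$, $\osc(\psi)\le C$ and $\partial_\eta\Psi_i\ge H\ge L/C$. The number $\Psi_i(t,\eta)$ will be the account of an agent in state $i$ with score $\eta$.

Let $\mu:[0,T]\to[-\bar\eta,\bar\eta]^m$ be measurable. With $\eta=\eta_{t-}$, define $\alpha_t$, $s_t^j$ and $y_t^j$ by
\begin{gather}
\alpha_t=a_i+\tilde e_i\big(\varphi(\eta)-\mu_i\big),\label{eq:alpha}\\
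s^j_t=\frac{\lambda_{ij}\cdot F_i^{-1}\big(\nabla h_i(\alpha_t)+n_i\big)}{q_{ij}(a_i)},\qquad\Psi_j(t,\eta+y_t^j)=\Psi_i(t,\eta)+s_t^j .\label{eq:sy}
\end{gather}
Then $\alpha_t\in A_i$, $|s^j|\le C$ and $|y^j|\le C/L$. The score starts at $0$. It jumps by $y^j$ when $X$ jumps to $j$, and it follows the Lipschitz ODE $\dot\eta=-\sum_jq_{ij}(\alpha_t)y^j$ between jumps. It is therefore a function of the path of $X$, and $\eta=\sum_j\int y^jdM^j$ under $\Q^{(\alpha,p)}$. The payments are
\begin{equation}\label{eq:pay}
\begin{aligned}
v_t&=\hat v+b_i\cdot\ta_t+D_t-\partial_t\Psi_i-\sum_jq_{ij}(\alpha_t)\big(s_t^j-y_t^j\,\partial_\eta\Psi_i\big),\\
\zeta&=\hat\zeta+\rho\tau_1\eta_T .
\end{aligned}
\end{equation}
They are square integrable, since $|\eta|\le C(T+N_T)$. It remains to choose $\mu$.

\begin{lemma}\label{lem:mu}
There exists $\mu$ such that $\mu_i(t)=\E[\varphi(\eta_t)\mid X_t=i]$ for all $i$ and $t$. For this choice, $X_t$ has law $p(t)$, and $|\mu(t)|\le C/L(t)$.
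\end{lemma}

\begin{proof}
Consider two inputs $\mu$ and $\mu'$. By Gronwall's lemma, the two scores at time $t$ differ by at most
\[
C_T^{1+N_T}\int_0^t|\mu-\mu'|\,(ds+dN_s),
\]
where $C_T$ may depend on $T$ and $\rho$. The same bound holds for the two densities with respect to $\mathbb P$ at time $t$. Under $\mathbb P$, the jump times can be realized as a subset of a Poisson process of rate $m$. So this bound has expectation at most $C_T\int_0^t|\mu-\mu'|ds$. Also $\Q(X_t=i)\ge p_i^\circ e^{-CT}$. Hence the two conditional expectations differ by at most $C_T\int_0^t|\mu-\mu'|ds$, and Picard iteration gives a fixed point.

At the fixed point, $\E[\alpha_t\mid X_{t-}=i]=a_i(t)$. So the law of $X_t$ solves the linear Kolmogorov equation with generator $Q(t)=Q(t,a(t),p(t))$, and it equals $p(t)$.

Let $\pi_i=\E[\varphi(\eta_t)\one\{X_t=i\}]=p_i\mu_i$. We have $\E|\ta_t|^2\le C\E\varphi(\eta_t)^2\le C/L$. Thus It\^o's formula gives
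\[
\dot\pi=\pi Q+O\big(\E|\ta\,\varphi(\eta)|+1/L\big)=\pi Q+O(1/L).
\]
The vector $\pi-(\sum_i\pi_i)p$ has zero sum, vanishes at time $0$, and solves an equation of the same form with a source of zero sum. Since $L$ is decreasing, Lemma \ref{lem:mix} shows that it is $O(1/L)$. Finally $\E\eta_t=0$, so that $|\sum_i\pi_i|=|\E[\varphi(\eta_t)-\eta_t]|\le C\E\eta_t^2\le C/L$.
\end{proof}

\begin{proposition}\label{prop:upper}
For this choice of $\mu$, the pair $(\alpha,p)$ is an equilibrium for the contract \eqref{eq:pay}. It induces $a$, and it satisfies $J=\kappa$ and
\[
J_0\le I(a)+\Pi(a)+C\cE(a).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:sy} and \eqref{eq:pay}, the process $R_t=\Psi_{X_t}(t,\eta_t)$ solves \eqref{eq:R} with $R_0=0$. It is therefore the agent's account, and $J=\kappa$. Moreover
\[
\sum_j\lambda_{ij}s^j-\nabla h_i(\alpha_t)=n_i\in\cN_i(a_i)=\cN_i(\alpha_t),
\]
which is \eqref{eq:IC}. Together with Lemma \ref{lem:mu}, this proves everything except the bound on $J_0$.

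Taking expectations in \eqref{eq:R}, we get
\begin{equation}\label{eq:excess}
\begin{aligned}
J_0-I(a)={}&\E\int_0^T\big(\theta D+g(v)-g(\hat v)-\theta(v-\hat v)\big)dt\\
&+\E\big[\rho G(\zeta/\rho)-\rho G(\hat\zeta/\rho)-\theta(\zeta-\hat\zeta)\big].
\end{aligned}
\end{equation}
Write $\varphi=\varphi(\eta)$. Since $\psi_j(y^j)^2\le C/L$ and $|\mu|\le C/L$, the terms of \eqref{eq:pay} satisfy
\begin{gather*}
s^j-y^j\partial_\eta\Psi_i=(\psi_j-\psi_i)\varphi+O(1/L),\qquad b_i\cdot\ta=-\tilde k_i\varphi+O(1/L),\\
-\partial_t\Psi_i=\tau\eta+\Big(\tilde k_i+\sum_jq_{ij}(a_i)(\psi_j-\psi_i)\Big)\varphi .
\end{gather*}
As $|\ta|\le C(|\varphi|+1/L)$, it follows that
\begin{equation}\label{eq:v}
v-\hat v=\tau\eta+O(\varphi^2+1/L).
\end{equation}
By \eqref{eq:foc}, $\theta D\le\frac12\tilde k_i\eta^2+C(|\eta|^3+|\eta|/L+L^{-2})$. Assumption \ref{hyp:u} gives
\[
g(\hat v+x)-g(\hat v)-\theta x\le\frac{x^2}{2\tau}+C|x|^3e^{C|x|},
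\]
and similarly for $G$. We insert these bounds in \eqref{eq:excess}, and apply Lemma \ref{lem:mom} and then Lemma \ref{lem:var}. With $\tilde K=H+\sum_ip_i\psi_i$, this yields
\begin{align*}
J_0-I(a)&\le\frac12\E\Big[\rho\tau_1\eta_T^2+\int_0^T(\tau+\tilde k_i)\eta^2dt\Big]+C\cE_0\\
&\le\frac12\E\int_0^T\tilde K\sum_jq_{ij}(\alpha_t)(y^j)^2dt+C\cE_0 .
\end{align*}

Next, we have
\[
\tilde Ky^j=\frac{\lambda_{ij}\cdot\nu_i}{q_{ij}(a_i)}+O(|\eta|+1/L).
\]
Indeed, if $|\eta|+|y^j|\le\bar\eta/2$, then \eqref{eq:sy} reads $(H+\psi_j)y^j=s^j+(\psi_i-\psi_j)\eta$. Otherwise $|\eta|+1/L\ge1/C$, and the estimate holds because $\tilde Ky^j$ is bounded. Therefore
\begin{equation}\label{eq:tildeK}
J_0-I(a)\le\frac12\int_0^T\frac{\sum_ip_i\sigma_i^2}{\tilde K}dt+C\cE_0 .
\end{equation}
Finally $0\le K-\tilde K\le C|B(a)\cap[t,T]|$. By Fubini's theorem,
\[
\int_0^T\Big(\frac1{\tilde K}-\frac1K\Big)dt\le C\int_{B(a)}\int_0^sL(t)^{-2}dt\,ds\le C\int_{B(a)}\frac{ds}L.\qedhere
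\]
\end{proof}

Proposition \ref{prop:upper}, together with Proposition \ref{prop:lower} for $a'=a$, proves Theorem \ref{thm:cost}.

\section{\textbf{Solving the Risk-Averse Model}}\label{sec:solve}

Assumptions \ref{hyp:q}--\ref{hyp:u} are in force unless we say otherwise.

\subsection{Reduction to a Deterministic Control Problem}
Both $\Pi(a)$ and $\cE(a)$ are at most $C\int_0^TL^{-1}$. So Theorem \ref{thm:cost} has the following consequence, with no further condition on the model.

\begin{corollary}
We have $0\le V-V^{FB}\le C\log(1+T/\rho)$.
\end{corollary}

The gap vanishes as $\rho\to\infty$, in agreement with the risk-neutral solution of \cite{CW}. To identify it, we need to restrict the principal to plans with a small error term.

\begin{lemma}\label{lem:red}
Let $\mathcal A$ be a family of plans, and let $\varepsilon>0$ and $C_1\ge0$. Suppose that for each plan $a$ there is $a'\in\mathcal A$ with
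\[
I(a)\ge I(a')+\varepsilon\,d(a,a')-C_1 .
\]
Then $|V-\inf_{\mathcal A}(I+\Pi)|\le C_1+C_\varepsilon\sup_{\mathcal A}\cE$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:upper} to the plans in $\mathcal A$, and Proposition \ref{prop:lower} to the pairs $(a,a')$.
\end{proof}

Our first application allows arbitrary interactions through the costs. We say that the costs are \emph{$\Xi$-steep} if there are points $a_i^\circ\in\operatorname{int}A_i$ and a number $s\in(0,1)$ such that
\[
\nabla c_i(t,\alpha,p)\cdot(\alpha-a_i^\circ)\ge\Xi\,|\alpha-a_i^\circ|\quad\text{for }\alpha\in A_i\setminus A_i',\qquad A_i':=a_i^\circ+s(A_i-a_i^\circ).
\]
This is a quantitative Inada condition. It only concerns a layer near the boundary, which may be as thin as we wish.

\begin{theorem}\label{thm:reduction}
Suppose that the rates do not depend on $p$. There is a constant $\Xi$, independent of the bounds on the derivatives of the $c_i$ in $\alpha$, such that for $\Xi$-steep costs
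\[
\Big|\,V-\inf_{a:[0,T]\to\prod_iA_i'}\big(I(a)+\Pi(a)\big)\Big|\le C\cE_0\le\frac{C}{\sqrt\rho}\qquad\text{for all }T>0 .
\]
\end{theorem}

\begin{proof}
Given $a$, let $a_i'(t)$ be the radial projection of $a_i(t)$ on $A_i'$, with center $a_i^\circ$. Let $x=\int_0^T|a-a'|dt$. Lemma \ref{lem:mix} gives $\int|p-p'|dt+|p-p'|(T)\le Cx$. Steepness gives $c_i(a_i,p)-c_i(a_i',p)\ge\Xi|a_i-a_i'|$. Since $p_i\ge1/C$,
\[
I_0(a)-I_0(a')\ge-Cx,\qquad I_1(a)-I_1(a')\ge(\Xi/C-C)x .
\]
These constants, like the lower bound on $\Phi'$, involve the costs only through their suprema and their Lipschitz constants in $p$. For $\Xi$ large we get $I(a)-I(a')\ge x\ge d(a,a')/C$. Choose $\delta$ so that all the points of the sets $A_i'$ are regular, and apply Lemma \ref{lem:red}.
\end{proof}

The problem of minimizing $I+\Pi$ involves only the scalar $\theta$, the forward ODE for $p$, and the backward ODEs for $w$ and $K$. Section \ref{sub:contract} turns a near-minimizer into a contract which is optimal up to $C\cE_0$.

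\subsection{The Price of Moral Hazard over a Long Horizon}
We allow the rates to depend on $p$ again. Suppose that the data do not depend on $t$, that $\rho=1$, and that $\kappa=\bar\kappa T$ with $T\ge2$. Consider a steady state, that is, a pair with $\bar pQ(\bar a,\bar p)=0$. Set
\[
\bar c=\sum_i\bar p_ic_i(\bar a_i,\bar p),\qquad\bar v=\bar c-\bar\kappa,\qquad\bar\theta=g'(\bar v),\qquad\bar\tau=1/g''(\bar v),
\]
and $\ell(a,p)=c_0(p)+\bar\theta\sum_ip_ic_i(a_i,p)$.

\begin{hypothesis}\label{hyp:turn}
(i) There is a $C^1$ function $\Theta$ on the relative interior of $\mathcal S$ with the following property. For each compact subset of this interior there is $\varepsilon>0$ such that, for $p$ in this subset and $a\in A$,
\[
\ell(a,p)-\ell(\bar a,\bar p)+\nabla\Theta(p)\cdot\big(pQ(a,p)\big)\ge\varepsilon\,\mathfrak d(a,p;\bar a,\bar p).
\]
(ii) There is a plan $a'$ on $[0,\infty)$, equal to $\bar a$ for large $t$, whose flow satisfies $\int_0^\infty|p'-\bar p|dt<\infty$.
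\end{hypothesis}

These are the strict dissipativity and reachability conditions of turnpike theory \cite{FKJB}. They concern only the deterministic first-best problem, and they allow $\bar a$ to lie on the boundary of $A$. From now on, constants may depend on the objects in this assumption.

Let $\bar w$ solve the linear system
\[
c_i(\bar a_i,\bar p)+\sum_jq_{ij}(\bar a_i,\bar p)(\bar w_j-\bar w_i)=\bar c,\qquad i\in E,
\]
which determines it up to an additive constant. Evaluate \eqref{eq:sigma} and \eqref{eq:k} at $(\bar a,\bar p,\bar w,\bar\theta)$, and put
\begin{equation}\label{eq:Lambda}
\bar\sigma^2=\sum_i\bar p_i\sigma_i^2,\qquad\bar k=\sum_i\bar p_ik_i,\qquad\Lambda=\frac{\bar\sigma^2}{2(\bar\tau+\bar k)} .
\end{equation}

\begin{theorem}\label{thm:log}
Under Assumption \ref{hyp:turn}, we have $V^{FB}=(c_0(\bar p)+g(\bar v))\,T+O(1)$ and
\begin{equation}\label{eq:log}
V=\big(c_0(\bar p)+g(\bar v)\big)\,T+\Lambda\log T+O(1).
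\end{equation}
The contract \eqref{eq:pay} for the plan $a'$ is optimal up to $O(1)$. If the principal is restricted to equilibria in Markovian strategies $\alpha_t=a_{X_{t-}}(t)$, then \eqref{eq:log} holds with $\bar\sigma^2/(2\bar\tau)$ in place of $\Lambda$.
\end{theorem}

\begin{proof}
Choose $\delta$ so that every $\bar a_i$ is regular. Let $\bar\zeta$ solve $G'(\bar\zeta)=\bar\theta$, and set $y_0=T\bar v+\bar\zeta$. Then $\Phi(y_0)=Tg(\bar v)+G(\bar\zeta)$ and $\Phi'(y_0)=\bar\theta$.

Consider first a plan $a$ which equals $\bar a$ outside a set of measure $O(1)$, and satisfies $\int_0^T|p^a-\bar p|=O(1)$. The plan $a'$ is of this kind. Then $\cE(a)=O(1)$ and $I_1(a)-\kappa=y_0+O(1)$, so $\theta=\bar\theta+O(1/T)$. By Lemma \ref{lem:mix}, $\int_0^T\osc(w-\bar w)dt=O(1)$. For a fixed normal cone, $\sigma_i^2$ and $k_i$ are Lipschitz functions of $(b_i,F_i,\Gamma_i,\theta)$. Hence
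\[
\int_0^T\Big|\sum_ip_i\sigma_i^2-\bar\sigma^2\Big|dt=O(1),\qquad K=(\bar\tau+\bar k)L+O(1).
\]
It follows that
\begin{equation}\label{eq:exp}
I(a)=\big(c_0(\bar p)+g(\bar v)\big)T+O(1),\qquad\Pi(a)=\Lambda\log T+O(1).
\end{equation}

Now let $a$ be any plan. By Lemma \ref{lem:mix}, its flow stays in a fixed compact subset of the interior of $\mathcal S$. We bound $\Phi$ from below by its tangent at $y_0$, and then use \eqref{eq:exp} for $a'$ and Assumption \ref{hyp:turn}(i):
\begin{align*}
I(a)&\ge\big(c_0(\bar p)+g(\bar v)\big)T+\int_0^T\big(\ell(a,p)-\ell(\bar a,\bar p)\big)dt-C\\
&\ge I(a')+\varepsilon\int_0^T\mathfrak d(a,p;\bar a,\bar p)\,dt-C\ \ge\ I(a')+\frac\varepsilon2\,d(a,a')-C .
\end{align*}
This gives the expansion of $V^{FB}$. Lemma \ref{lem:red} with $\mathcal A=\{a'\}$ gives \eqref{eq:log}, and Proposition \ref{prop:upper} gives the statement about the contract.

For Markovian strategies $\ta=0$, so the left side of \eqref{eq:effort} vanishes. The proof of Proposition \ref{prop:lower} then works with every $k_i'$ replaced by $0$. Conversely, the construction of Section \ref{sub:contract} with $(\tilde e_i,\tilde k_i)=(0,0)$ gives a Markovian equilibrium, and \eqref{eq:tildeK} holds with $\tilde K=H$. The argument above therefore applies with $\bar k$ replaced by $0$.
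\end{proof}

\begin{remark}
If $\bar a$ is interior, then $\Lambda\le\frac{\bar\theta}2\max_i\|\Gamma_i^{1/2}F_i^{-1}\Gamma_i^{1/2}\|$. This bound involves neither the temptations $b_i$ nor the tolerance $\bar\tau$. The Markovian constant, in contrast, is quadratic in the $b_i$ and tends to infinity as $\bar\tau\to0$. So the gain from repaying luck in effort can be an arbitrarily large factor.
\end{remark}

Assumption \ref{hyp:u} excludes utilities which are bounded from above. For interior turnpikes this restriction can be lifted. The next result is proved in the appendix. It covers exponential utilities, and power utilities with relative risk aversion larger than $1$.

\begin{theorem}\label{thm:bounded}
Replace Assumption \ref{hyp:u} by the following conditions.
\begin{itemize}
\item The functions $u$ and $U$ are strictly increasing and concave on open intervals, and $u$ is unbounded from below.
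\item There are points $\bar r$ and $\bar\xi$ with $u(\bar r)=\bar v$ and $u'(\bar r)=U'(\bar\xi)$, near which $u$ and $U$ respectively are $C^3$ with negative second derivative.
\end{itemize}
Let Assumption \ref{hyp:turn} hold with $g=u^{-1}$, and with $a'$ taking values in a compact subset of the interior of $A$. Then \eqref{eq:log} holds as $T\to\infty$. It is achieved with payments in a compact set which does not depend on $T$.
\end{theorem}

\section{\textbf{Application to a Model of Epidemic Containment}}\label{sec:epi}

Consider an endemic disease with two states, healthy ($H$) and infected ($I$), and let $x$ be the infected fraction of the population. A healthy individual chooses a level of contacts $\alpha\in[\alpha_-,1]$, where $\alpha_->0$. An infected individual has no choice. The rates and the costs are
\[
q_{HI}=(\beta_0+\beta x)\alpha,\qquad q_{IH}=\gamma,\qquad c_H(\alpha)=\frac\chi2(1-\alpha)^2,\qquad c_I\ \text{constant},
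\]
where all the parameters are positive. The authority has a convex, nondecreasing, $C^2$ running cost $c_0(x)$. We parametrize the reservation level $\bar\kappa$ by $\bar\theta$.

The level of contacts which keeps the prevalence at $x$ is
\[
\alpha(x)=\frac{\gamma x}{(\beta_0+\beta x)(1-x)} .
\]
With $y(x)=1-x-\gamma x/(\beta_0+\beta x)$, the stationary value of $\ell$ is
\[
\ell_0(x)=c_0(x)+\bar\theta\Big(c_Ix+\frac\chi2\,\frac{y(x)^2}{1-x}\Big).
\]
The function $y$ is decreasing, satisfies $y''>0$, and vanishes at some $x_1\in(0,1)$. Hence $\ell_0''>0$ on $(0,x_1)$. Moreover $\ell_0'(x_1)>0$, and $\ell_0>\ell_0(x_1)$ on $(x_1,1)$. So $\ell_0$ has a unique minimizer $\bar x\in[0,x_1)$. We assume that $\bar a:=\alpha(\bar x)>\alpha_-$.

Assumption \ref{hyp:turn} then holds. Indeed, the choice $\Theta'(x)=\bar\theta\chi(1-\alpha(x))/(\beta_0+\beta x)$ gives
\[
\ell(\alpha,x)+\Theta'(x)\,\dot x=\ell_0(x)+\frac{\bar\theta\chi}2(1-x)\big(\alpha-\alpha(x)\big)^2,
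\]
which implies (i). Under the constant plan $\bar a$, the drift $\dot x$ is a concave quadratic function of $x$, positive at $0$ and negative at $1$. So $x(t)\to\bar x$ exponentially fast, which is (ii).

Let $\bar\lambda=\beta_0+\beta\bar x$. In state $H$ we have $F=\bar\lambda/\bar a$, $\Gamma=\chi$, and
\[
b=-\chi(1-\bar a)+\frac{\bar x}{\bar a}\big(c_I-c_H(\bar a)\big)
=-\bar x\Big(\frac{c_0'(\bar x)}{\bar\theta\bar a}+\frac{\chi\beta(1-\bar x)(1-\bar a)}{\bar\lambda}\Big).
\]
The second equality is the condition $\ell_0'(\bar x)=0$. Its two terms are the burden that an infection puts on the authority and on the other individuals. In particular $b<0$, and \eqref{eq:Lambda} becomes
\[
\Lambda=\frac{\bar a}{2\bar\lambda}\cdot\frac{(1-\bar x)\,b^2}{\bar\tau+(1-\bar x)\,b^2/(\bar\theta\chi)}\ >0 .
\]

For a numerical illustration, take $u=U=\log$ and
\[
\beta_0=\beta=1,\quad\gamma=\tfrac34,\quad\chi=2,\quad c_I=\alpha_-=\bar\kappa=\tfrac14,\quad c_0(x)=\tfrac56x .
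\]
Then $\bar x=\bar a=\frac12$, $\bar v=0$, $\bar\theta=\bar\tau=1$, $b=-1$, $\bar\sigma^2=\frac16$ and $\bar k=\frac14$. For every initial prevalence in $(0,1)$,
\[
V=\frac{17}{12}\,T+\frac1{15}\log T+O(1).
\]
Under our contract, each infection lowers the individual's score, and each healthy spell raises it. A high score brings a higher income and lets the individual have more contacts. If all healthy individuals had to behave alike, the coefficient $\frac1{15}$ would become $\frac1{12}$. By Theorem \ref{thm:bounded}, the expansion of $V$ is the same for $u(r)=U(r)=1-e^{1-r}$.

\section{\textbf{Appendix: Utilities Bounded from Above}}

We prove Theorem \ref{thm:bounded}. Let $G=U^{-1}$ and $\bar\zeta=U(\bar\xi)$.

\subsection{Lower bound}
Choose $\tilde g\in C^3(\R)$ equal to $g$ near $\bar v$, such that $\tilde g''>0$ on $\R$ and $\tilde g''\le g''$ on a fixed neighborhood of $\bar v$. We can also arrange that $\tilde g'(\R)=(\bar\theta-\epsilon,\bar\theta+\epsilon)$ with $\epsilon$ as small as we wish. For small $\epsilon$, a comparison of derivatives gives $\tilde g\le g$ on the domain of $g$. Choose $\tilde G\le G$ in the same way near $\bar\zeta$, with the same $\epsilon$.

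The pair $(\tilde g,\tilde G)$ satisfies Assumption \ref{hyp:u}. Equilibria depend on a contract only through $(v,\zeta)$, so the substitution can only lower $V$. Theorem \ref{thm:log} now gives the lower bound in \eqref{eq:log}.

\subsection{A contract with bounded payments}
All the deterministic quantities below are computed with $(\tilde g,\tilde G)$, and $\delta$ is small enough that the values of $a'$ are regular. The idea is to release an agent from incentives when the score becomes too large. We fix a small $\bar\eta$, then a large $T_0$, and we set $T_1=T-T_0$. In this subsection $C$ does not depend on $\bar\eta$ or $T_0$.

Let $a=a'$ on $[0,T_1]$. On $(T_1,T]$, let $a$ be a Markovian equilibrium of the game without payments, started from $p'(T_1)$. It exists by Schauder's theorem as in \cite{GMS}, since the map sending a flow to the flow of its unique best response is continuous and compact. The plan $a$ satisfies \eqref{eq:exp}, and $(\hat v,\hat\zeta)\to(\bar v,\bar\zeta)$ as $T\to\infty$.

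Let $w^0$ be the value function of an unpaid agent facing $p=p^a$. Thus $\dot w_i^0+\min h_i^0=0$ and $w^0(T)=0$, where $h^0$ is defined like $h$ with $w^0$ in place of $w$. We have $w^0=w$ on $[T_1,T]$, and $\osc(w^0)\le C$ by Lemma \ref{lem:mix}. Moreover
\[
\Upsilon(t):=-\frac d{dt}\sum_ip_i(w_i-w_i^0)=\sum_ip_i\big(h_i^0(a_i)-\min h_i^0\big)\in[0,C].
\]

On $[0,T_1]$ we run \eqref{eq:Y} forward from $R_0=0$, choosing $(z,v)$ in feedback form and letting $\alpha_t$ minimize $\mathcal H_t$. Set
\[
\eta=\frac R{H+\psi_X},\qquad R^0=R+w^0_X-w_X+\sum_ip_i(w_i-w_i^0),
\]
so that $|R^0-R|\le C$. We combine two rules.
\begin{itemize}
\item The \emph{active} rule $(z^1,v^1)$ is defined for $|\eta|\le2\bar\eta$. It is given by \eqref{eq:sy}, \eqref{eq:pay} and $z^{1,j}=w_j-w_i-s^j$, with $\varphi(x)=x$ and with the control $a_i+e_i\eta-\mu_i(t)$ in place of \eqref{eq:alpha}. Here $\mu_i(t)\in\R^{l_i}$ and $|\mu_i|\le\bar\eta$. For small $\bar\eta$ this control is interior. The computation leading to \eqref{eq:v} gives $v^1-\hat v=\tau\eta+O(\eta^2+|\mu|+1/L)$.
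\item The \emph{release} rule is $z^{0,j}=w_j^0-w_i^0$ and $v^0=\hat v-\Upsilon+R^0/L$. Under this rule, $R^0$ does not jump and $\dot R^0=-R^0/L$. So $R^0/L$ is constant.
\end{itemize}
We use $(z,v)=\omega(\eta)(z^1,v^1)+(1-\omega(\eta))(z^0,v^0)$. Here $\omega:\R\to[0,1]$ is Lipschitz, equals $1$ for $|\eta|\le\bar\eta$, and vanishes for $|\eta|\ge2\bar\eta$. After $T_1$ we take $z=z^0$, $v=\hat v+R_{T_1}/T_0$ and $\zeta=\hat\zeta$. The agent then follows $a$, and $R_T=0$ as required by \eqref{eq:R}.

On $[0,T_1]$, the ratio $R^0/L$ can only move while $|\eta|<2\bar\eta$, and its jumps are at most $C/T_0$. Hence $|R^0|/L\le C(\bar\eta+1/T_0)$ on this interval, and
\[
\hat v-C\le v_t\le\hat v+C(\bar\eta+1/T_0)\qquad\text{for all }t\le T .
\]
For small $\bar\eta$, large $T_0$ and large $T$, these values lie in a fixed compact subset of the range of $u$. Moreover $v^1$ lies in the region where $\tilde g=g$.

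\subsection{Consistency and cost}
Let $S$ be the first time at which $|\eta|\ge\bar\eta$, and let $\eta^S$ be the score stopped at $S\wedge T_1$. Whatever $\mu$ is, $\eta^S$ is a martingale to which Lemma \ref{lem:mom} applies. Thus $\Q(S<t)\le C\bar\eta^{-4}L^{-2}$ for $t\le T_1$. Also $\Q(X_t=i)\ge1/C$, by Lemma \ref{lem:mix} applied to the conditional mean rates.

The contract induces $a$ if, for $t\le T_1$,
\[
\mu_i(t)=\E\big[\alpha_t-a_i(t)+\mu_i(t)\,\big|\,X_{t-}=i\big].
\]
The integrand is bounded and $C$-Lipschitz in $\mu_i(t)$. On $\{t\le S\}$ it equals $e_i\eta_{t-}$, which does not involve $\mu_i(t)$. So the right side is
\begin{equation}\label{eq:murhs}
e_i\,\E[\eta_t^S\mid X_t=i]+O(\Q(S<t)),
\end{equation}
and its norm is at most $\bar\eta$ if $T_0$ is large. For two inputs $\mu$ and $\mu'$, the right sides differ by at most
\[
C\bar\eta^{-4}T_0^{-2}\,|\mu-\mu'|(t)+C_T\int_0^t|\mu-\mu'|ds,
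\]
where the second term is obtained as in Lemma \ref{lem:mu}. For large $T_0$ we thus have a contraction in an exponentially weighted supremum norm. Its fixed point gives an equilibrium which induces $a$, with $J=\kappa$.

From here on, constants may depend on $\bar\eta$ and $T_0$. By \eqref{eq:murhs} we have $|\mu|\le CL^{-1/2}$, and hence $\E|\ta_t|^2\le C/L$. The last paragraph of the proof of Lemma \ref{lem:mu}, with $\eta^S$ in place of $\varphi(\eta)$, improves this to $|\mu|\le C/L$.

Identity \eqref{eq:excess} holds with a bounded integrand and no terminal term. The times $t>T_1$ contribute $O(1)$. So does the event $\{S<t\}$, since its probability is $O(L^{-2})$. On the remaining set the active rule is used, and the estimates in the proof of Proposition \ref{prop:upper} apply with $\eta^S$ in place of $\eta$. They give $J_0\le I(a)+\Pi(a)+O(1)$. By \eqref{eq:exp}, this is the upper bound in \eqref{eq:log}. \qed

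\end{document}
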